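\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}

\title{A Short Proof of the Sharp Chebyshev Inequalities\\ for Products of Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rujeerapaiboon, Kuhn and Wiesemann showed that explicit semidefinite programs give the sharp bounds on both tails of a product of non-negative random variables with known permutation-symmetric first and second moments. We give a short elementary proof of their theorem, with the same hypotheses and the same programs. Applying a random permutation before dualizing leaves only three moments, for which strong duality is certified by a two-point distribution. The dual constraint then needs to be tested only along three curves, as one sees by perturbing a cubic polynomial. One argument covers both tails and any number of factors.
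\end{abstract}

\section{Introduction}

For a random variable $\tilde\xi$ with mean $\mu$ and variance $\sigma^2$ and for a threshold $\gamma>\mu$, the one-sided Chebyshev inequality states that
\[
\mathbb P(\tilde\xi\geq\gamma)\leq\frac{\sigma^2}{\sigma^2+(\gamma-\mu)^2}.
\]
It is proved by placing a parabola above the indicator function of $[\gamma,\infty)$ and taking expectations. Any multivariate version of this argument must settle two questions: whether the best quadratic majorant gives a sharp bound, and how the quadratic majorants can be recognized.

We consider these questions for products. Let $\mathcal P$ be the set of all distributions of a random vector $\tilde{\bm\xi}$ in $\R^T_+$ whose components have mean $\mu$, variance $\sigma^2$ and pairwise correlation $\rho$. As in~\cite{RKW}, the standing assumptions are
\begin{equation}\label{eq:assume}
T\geq2,\qquad \mu>0,\qquad \sigma>0,\qquad -\tfrac1{T-1}<\rho<1,\qquad \mu^2+\rho\sigma^2>0.
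\end{equation}
For $\gamma>0$, the left- and right-sided Chebyshev bounds are
\[
\mathrm L(\gamma)=\sup_{\mathbb P\in\mathcal P}\mathbb P\Big(\prod_{t=1}^T\tilde\xi_t\leq\gamma\Big)
\quad\text{and}\quad
\mathrm R(\gamma)=\sup_{\mathbb P\in\mathcal P}\mathbb P\Big(\prod_{t=1}^T\tilde\xi_t\geq\gamma\Big).
\]
Rujeerapaiboon, Kuhn and Wiesemann \cite[Theorems~3.1 and~4.1]{RKW} identified each of them with the optimal value of a semidefinite program.\footnote{Statement numbers and comparisons refer to the arXiv version of \cite{RKW}.}

Theirs is the only proof we know of. It answers the first question by verifying a Slater condition for the full moment problem. This involves constructing an element of $\mathcal P$ separately for $\rho<0$, $\rho=0$ and $\rho>0$, computing the rank of a Jacobian with $T(T+3)/2$ rows, and applying the implicit function theorem. The dual problem is symmetrized afterwards. The second question is reduced to finding the extrema of $\|\bm\xi\|_2$ for a given sum and product of the components. Lagrange multipliers show that the extremizers take two distinct values, and unwanted multiplicities are excluded by a computation for $T=4$ and a reduction of $T\geq5$ to that case. Each tail has its own pair of lemmas for this purpose.

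The tools we use instead have a long history. Duality for moment problems through supporting hyperplanes goes back to Isii \cite{Isii} and Kemperman \cite{Kemperman}. That the extremizers just mentioned have $T-1$ equal components is an instance of C\^irtoaje's equal variable theorem \cite{Cirtoaje}. Rodin~\cite{Rodin} proves the companion statement for the product at given mean and variance by listing and ranking all critical points. We do not invoke either result. We obtain what we need by perturbing one coefficient of a real-rooted polynomial, a device used by Riener \cite{Riener} to prove Timofte's degree principle and known for cubics as the `$uvw$ method' of olympiad folklore. From \cite{RKW} we keep the symmetric quadratic majorants, the slicing of the orthant by the value of $\|\bm\xi\|_1$, the parametrization~\eqref{eq:curve} below, and the final passage from univariate inequalities to conic constraints. Random permutations also appear there, in the proof of a different result \cite[Theorem~3.2]{RKW}.

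Our contribution is the proof, which is simpler in three respects.
\begin{itemize}
\item[(i)] We symmetrize the distributions rather than the dual solutions. The moment space then has dimension three for every $T$, and a single two-point distribution replaces the case distinction on $\rho$, the Jacobian and the implicit function theorem.
\item[(ii)] We show in one step, for both tails, that a symmetric quadratic majorizes the indicator function as soon as it does so on three curves. No optimal value functions or Lagrange multipliers are needed, and no critical points have to be compared.
\item[(iii)] Beyond elementary algebra and analysis, we use just one fact without proof: if $V$ is a real-valued concave function on a convex set $\mathcal C\subseteq\R^n$ and $\bm m$ is an interior point of $\mathcal C$, then some affine function majorizes $V$ on $\mathcal C$ and equals $V$ at $\bm m$ \cite[Theorem~23.4]{Rockafellar}.
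\end{itemize}

Section~\ref{sec:duality} establishes duality, and Section~\ref{sec:bounds} states and proves the theorem. Section~\ref{sec:ext} records two by-products.

\paragraph{Notation} We write $\bm1$ for the all-ones vector, $\mathbf e_1$ for the first unit vector and $\mathbb S^n_+$ for the cone of real positive semidefinite $n\times n$ matrices, whose rows and columns are indexed from $0$. The indicator function of a set $\A$ is $1_\A$, and $\delta_{\bm\xi}$ is the unit mass at $\bm\xi$. A set is called symmetric if it is invariant under permutations of the coordinates. Finally, $\Delta_s=\{\bm\xi\in\R^T_+:\|\bm\xi\|_1=s\}$.

\section{Duality for Symmetric Chebyshev Inequalities}\label{sec:duality}

Let $\bm\phi(\bm\xi)=(\|\bm\xi\|_1,\|\bm\xi\|_2^2,\|\bm\xi\|_1^2)$. Every $\mathbb P\in\mathcal P$ satisfies $\E_{\mathbb P}[\bm\phi]=\bm m$, where
\[
m_1=T\mu,\qquad m_2=T(\mu^2+\sigma^2),\qquad m_3=T\big[T\mu^2+\sigma^2+(T-1)\rho\sigma^2\big].
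\]
By a \emph{symmetric quadratic} we mean a function on $\R^T_+$ that is affine in $\bm\phi$, that is,
\[
F(\bm\xi)=\alpha+\beta\|\bm\xi\|_1+\gamma_1\|\bm\xi\|_2^2+\gamma_2\|\bm\xi\|_1^2
\]
with real coefficients. Its expectation under any $\mathbb P\in\mathcal P$ is
\begin{equation}\label{eq:objective}
J(F)=\alpha+m_1\beta+m_2\gamma_1+m_3\gamma_2.
\end{equation}

\begin{prop}[Duality]\label{prop:duality}
For every symmetric Borel set $\A\subseteq\R^T_+$,
\[
\sup_{\mathbb P\in\mathcal P}\mathbb P(\A)=\min\big\{J(F): F\text{ is a symmetric quadratic with }F\geq1_\A\text{ on }\R^T_+\big\}.
\]
\end{prop}

\begin{proof}
If $F\geq1_\A$, then $J(F)\geq\mathbb P(\A)$ for all $\mathbb P\in\mathcal P$. It remains to find one such $F$ for which $J(F)$ does not exceed the supremum. Let $\mathbb Q$ range over the finitely supported distributions on $\R^T_+$, let $\mathcal C\subseteq\R^3$ be the set of all vectors $\E_{\mathbb Q}[\bm\phi]$, and define $V:\mathcal C\to[0,1]$ by
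\[
V(\bm x)=\sup\big\{\mathbb Q(\A):\E_{\mathbb Q}[\bm\phi]=\bm x\big\}.
\]
Taking mixtures shows that $\mathcal C$ is convex and that $V$ is concave.

\medskip\noindent\textbf{Step 1:} We show that $V(\bm m)\leq\sup_{\mathbb P\in\mathcal P}\mathbb P(\A)$. Take any random vector in $\R^T_+$ with $\E[\bm\phi]=\bm m$, and reorder its components by an independent uniform permutation. The probability of $\A$ does not change, and the new vector satisfies
\[
\E[\tilde\xi_t]=\frac{m_1}T=\mu,\qquad
\E[\tilde\xi_t^2]=\frac{m_2}T=\mu^2+\sigma^2,\qquad
\E[\tilde\xi_t\tilde\xi_{t'}]=\frac{m_3-m_2}{T(T-1)}=\mu^2+\rho\sigma^2
\]
for $t\neq t'$. Its distribution thus belongs to $\mathcal P$.

\medskip\noindent\textbf{Step 2:} We show that $\bm m$ is an interior point of $\mathcal C$. By \eqref{eq:assume}, the open set
\[
\mathcal U=\{\bm x\in\R^3: x_1>0,\ x_1^2<x_3,\ x_2<x_3<Tx_2\}
\]
contains $\bm m$, since
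\begin{gather*}
m_3-m_1^2=T\sigma^2(1+(T-1)\rho),\qquad m_3-m_2=T(T-1)(\mu^2+\rho\sigma^2),\\
Tm_2-m_3=T(T-1)(1-\rho)\sigma^2.
\end{gather*}
Let $\bm x\in\mathcal U$. The squared norm takes every value in $[1/T,1]$ on $\Delta_1$, so there is $\bm u\in\Delta_1$ with $\|\bm u\|_2^2=x_2/x_3$. The distribution
\begin{equation}\label{eq:twopoint}
\mathbb Q=\Big(1-\frac{x_1^2}{x_3}\Big)\delta_{\bm0}+\frac{x_1^2}{x_3}\,\delta_{(x_3/x_1)\bm u}
\end{equation}
satisfies $\E_{\mathbb Q}[\bm\phi]=\bm x$. Hence $\mathcal U\subseteq\mathcal C$.

\medskip\noindent\textbf{Step 3:} By Step~2 there is an affine function $H\geq V$ on $\mathcal C$ with $H(\bm m)=V(\bm m)$. Set $F=H\circ\bm\phi$. The choice $\mathbb Q=\delta_{\bm\xi}$ gives $F(\bm\xi)\geq V(\bm\phi(\bm\xi))\geq1_\A(\bm\xi)$ for every $\bm\xi\in\R^T_+$. As $J(F)=H(\bm m)=V(\bm m)$, Step~1 completes the proof.
\end{proof}

\section{Left- and Right-Sided Chebyshev Bounds}\label{sec:bounds}

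Fix $\gamma>0$, and set $\bar s=T\gamma^{1/T}$ and $g=\gamma^{1/(T-1)}$. The programs of \cite{RKW} involve the second-order cone
\[
\mathcal K=\big\{(a,b,c)\in\R^3:a+c\geq\|(b,a-c)\|_2\big\}.
\]
Membership in $\mathcal K$ means that $a,c\geq0$ and $b^2\leq4ac$, or equivalently that $as^2+bs+c\geq0$ for all $s\in\R$. The programs also involve the coefficients $l_0,\ldots,l_{2T}$ of the polynomial
\begin{align*}
l(\kappa)={}&(T-1)g^2\big[\gamma_1+(T-1)\gamma_2\big]+(T-1)g\beta\,\kappa+(\alpha-1)\kappa^2\\
&+2(T-1)g\gamma_2\,\kappa^T+\beta\kappa^{T+1}+(\gamma_1+\gamma_2)\kappa^{2T}.
\end{align*}

\begin{thm}[Chebyshev Bounds for Products \cite{RKW}]\label{thm:main}
Consider the minimization of \eqref{eq:objective} over $\alpha,\beta,\gamma_1,\gamma_2\in\R$, $\lambda_1,\lambda_2,\lambda_3\geq0$, $\bm P\in\mathbb S^{T+1}_+$ and $\bm Q\in\mathbb S^T_+$ subject to
\begin{equation}\label{eq:sos}
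\sum_{i+j=t}P_{ij}+\sum_{i+j=t-1}Q_{ij}=l_t\qquad\forall t=0,\ldots,2T.
\end{equation}
Its optimal value is $\mathrm L(\gamma)$ under the additional constraints
\begin{equation}\label{eq:left}
\begin{aligned}
&\alpha\geq1,\qquad\gamma_1+\gamma_2\geq0,\qquad\gamma_1+T\gamma_2\geq0,\\
&(\gamma_2+\gamma_1/T,\ \beta-\lambda_1,\ \alpha)\in\mathcal K,\\
&(\gamma_2+\gamma_1,\ \beta-\lambda_2,\ \alpha-1)\in\mathcal K,\\
&(\gamma_2+\gamma_1/T+\lambda_3,\ \beta-\lambda_3\bar s,\ \alpha-1)\in\mathcal K,
\end{aligned}
\end{equation}
and it is $\mathrm R(\gamma)$ if \eqref{eq:left} is replaced with
\begin{equation}\label{eq:right}
\begin{aligned}
&\alpha\geq0,\qquad\alpha\geq1-\lambda_3\bar s,\qquad\gamma_1+\gamma_2\geq0,\qquad\gamma_1+T\gamma_2\geq0,\\
&(\gamma_2+\gamma_1/T,\ \beta-\lambda_1,\ \alpha)\in\mathcal K,\\
&(\gamma_2+\gamma_1,\ \beta-\lambda_2,\ \alpha)\in\mathcal K,\\
&(\gamma_2+\gamma_1/T,\ \beta-\lambda_3,\ \alpha-1+\lambda_3\bar s)\in\mathcal K.
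\end{aligned}
\end{equation}
\end{thm}

These are the programs of \cite[Theorems~3.1 and~4.1]{RKW}, where the two sums in \eqref{eq:sos} are named $p_t$ and $q_{t-1}$. For $T=2$ the monomials $\kappa^2$ and $\kappa^T$ in $l$ coincide, which gives the variant stated there.

\begin{proof}
Let $\A$ be the set of all $\bm\xi\in\R^T_+$ with $\prod_t\xi_t\leq\gamma$ (left tail) or the set of those with $\prod_t\xi_t\geq\gamma$ (right tail). By Proposition~\ref{prop:duality}, it suffices to show that $F\geq1_\A$ iff the coefficients of $F$ extend to a feasible solution of the corresponding program. By Lemma~\ref{lem:curves} below, $F\geq1_\A$ needs to be tested only on the diagonal $\{\frac sT\bm1:s\geq0\}$, on the axis $\{s\mathbf e_1:s\geq0\}$ and on the curve
\begin{equation}\label{eq:curve}
\bm\xi(\kappa)=\big(\kappa^{T-1},\,g/\kappa,\ldots,g/\kappa\big),\qquad\kappa>0.
\end{equation}
The product of the components at these points is $(s/T)^T$, $0$ and $\gamma$, respectively. On the diagonal and on the axis, $F$ equals
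\[
F_{\rm d}(s)=(\gamma_2+\gamma_1/T)s^2+\beta s+\alpha\quad\text{and}\quad F_{\rm a}(s)=(\gamma_2+\gamma_1)s^2+\beta s+\alpha.
\]
On the curve we have $\kappa\|\bm\xi(\kappa)\|_1=\kappa^T+(T-1)g$ and $\kappa^2\|\bm\xi(\kappa)\|_2^2=\kappa^{2T}+(T-1)g^2$, whence $\kappa^2[F(\bm\xi(\kappa))-1]=l(\kappa)$. Thus $F\geq1_\A$ holds iff $l\geq0$ on $\R_+$ and
\[
\begin{array}{llll}
F_{\rm d}\geq0\text{ on }\R_+,\quad&F_{\rm a}\geq1\text{ on }\R_+,\quad&F_{\rm d}\geq1\text{ on }[0,\bar s]&\text{(left tail)},\\[1mm]
F_{\rm d}\geq0\text{ on }\R_+,&F_{\rm a}\geq0\text{ on }\R_+,&F_{\rm d}\geq1\text{ on }[\bar s,\infty)\quad&\text{(right tail)}.
\end{array}
\]
By Lemma~\ref{lem:poly}\,(i), the condition on $l$ is equivalent to the existence of $\bm P$ and $\bm Q$ satisfying \eqref{eq:sos}. By Lemma~\ref{lem:poly}\,(ii), the other three conditions are equivalent to the existence of $\lambda_1,\lambda_2,\lambda_3\geq0$ for which the quadratics
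\[
\begin{array}{llll}
F_{\rm d}(s)-\lambda_1s,\quad&F_{\rm a}(s)-1-\lambda_2s,\quad&F_{\rm d}(s)-1-\lambda_3s(\bar s-s)\quad&\text{(left tail)},\\[1mm]
F_{\rm d}(s)-\lambda_1s,&F_{\rm a}(s)-\lambda_2s,&F_{\rm d}(s)-1-\lambda_3(s-\bar s)&\text{(right tail)}
\end{array}
\]
are non-negative on $\R$. These are the cone constraints in \eqref{eq:left} and \eqref{eq:right}. They imply the remaining linear inequalities because $a,c\geq0$ for all $(a,b,c)\in\mathcal K$.
\end{proof}

Two lemmas remain to be proved. The first contains all the geometry of the problem.

\begin{lemma}\label{lem:curves}
Let $\A$ be either tail event and let $F$ be a symmetric quadratic. If $F\geq1_\A$ on the diagonal, on the axis and on the curve \eqref{eq:curve}, then $F\geq1_\A$ on $\R^T_+$.
\end{lemma}

\begin{proof}
Fix $\bm\xi\in\R^T_+$ and let $s=\|\bm\xi\|_1$. Set $\mathcal S=\Delta_s\cap\A$ if $\bm\xi\in\A$ and $\mathcal S=\Delta_s$ otherwise, so that $\mathcal S$ is compact and contains $\bm\xi$. Let $\bm\eta$ minimize $\|\cdot\|_2^2$ over $\mathcal S$ if $\gamma_1\geq0$, and let it maximize $\|\cdot\|_2^2$ over $\mathcal S$ if $\gamma_1<0$. Then
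\[
F(\bm\xi)\geq F(\bm\eta)\quad\text{and}\quad1_\A(\bm\eta)\geq1_\A(\bm\xi).
\]
By symmetry, it is enough to show that some permutation of $\bm\eta$ lies on one of the three curves.

\medskip\noindent\textbf{Case 1:} Suppose that $\prod_t\eta_t\neq\gamma$. Then $1_\A$ is constant near $\bm\eta$ in $\Delta_s$, so $\bm\eta$ is a local extremizer of $\|\cdot\|_2^2$ on the whole simplex $\Delta_s$. By strict convexity, the only local minimizer is the center, which lies on the diagonal, and every local maximizer is a vertex, which is a permutation of $s\mathbf e_1$.

\medskip\noindent\textbf{Case 2:} Suppose that $\prod_t\eta_t=\gamma$, and order the components so that $0<\eta_1\leq\cdots\leq\eta_T$. If $T-1$ of them are equal, then $\bm\eta$ is a permutation of some $\bm\xi(\kappa)$. This is automatic for $T=2$, so let $T\geq3$. For any three components $a\leq b\leq c$ of $\bm\eta$, consider the cubic
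\[
h(z)=(z-a)(z-b)(z-c)-\epsilon z.
\]
By Vieta's formulas, its roots have sum $a+b+c$, product $abc$ and sum of squares $a^2+b^2+c^2+2\epsilon$. If all three roots are positive, then substituting them for $a,b,c$ keeps $\bm\eta$ in $\mathcal S$ and changes $\|\bm\eta\|_2^2$ by $2\epsilon$. For small $|\epsilon|$ the roots are positive in both of the following situations, because $h$ has the signs $-,+,-,+$ at the points listed:
\[
\begin{array}{ll}
a<b\text{ and }\epsilon>0:\quad&z=0,\ \ (a+b)/2,\ \ b,\ \ +\infty;\\[1mm]
b<c\text{ and }\epsilon<0:&z=0,\ \ b,\ \ (b+c)/2,\ \ +\infty.
\end{array}
\]
A maximizer must therefore have $a=b$, and the triple $(\eta_1,\eta_{T-1},\eta_T)$ gives $\eta_1=\cdots=\eta_{T-1}$. A minimizer must have $b=c$, and the triple $(\eta_1,\eta_2,\eta_T)$ gives $\eta_2=\cdots=\eta_T$.
\end{proof}

The second lemma is classical. Part~(i) is the Markov--Luk\'acs theorem in matrix form (see~\cite{Nesterov}), and part~(ii) is a univariate case of the $\mathcal S$-lemma (see \cite{Polik}). We prove it for completeness.

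\begin{lemma}\label{lem:poly}
Let $f$ be a real polynomial of degree at most $2n$, where $n\geq1$.
\begin{itemize}
\item[(i)] We have $f\geq0$ on $\R_+$ iff $f(\kappa)=\sum_{i,j}P_{ij}\kappa^{i+j}+\kappa\sum_{i,j}Q_{ij}\kappa^{i+j}$ for some $\bm P\in\mathbb S^{n+1}_+$ and $\bm Q\in\mathbb S^n_+$.
\item[(ii)] Let $n=1$. Then $f\geq0$ on $[b,\infty)$ iff $f(s)-\lambda(s-b)\geq0$ on $\R$ for some $\lambda\geq0$. For $b>0$, we have $f\geq0$ on $[0,b]$ iff $f(s)-\lambda s(b-s)\geq0$ on $\R$ for some $\lambda\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Sufficiency is clear in each case. If $f\geq0$ on $\R_+$, then $f(z^2)\geq0$ on $\R$. Pairing the roots of this polynomial gives $f(z^2)=|w(z)|^2$ on $\R$ for a complex polynomial $w$ of degree at most $2n$. Write $w(z)=u(z^2)+zv(z^2)$ with $\deg u\leq n$ and $\deg v\leq n-1$. Averaging over $\pm z$ yields $f(\kappa)=|u(\kappa)|^2+\kappa|v(\kappa)|^2$. This proves (i) with $P_{ij}=\operatorname{Re}(u_i\bar u_j)$ and $Q_{ij}=\operatorname{Re}(v_i\bar v_j)$, where $u_i$ and $v_i$ are the coefficients of $u$ and $v$.

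The first claim in (ii) is (i) applied to $f(b+\kappa)$, with $\lambda=Q_{00}$. For the second, put $s=b\kappa/(1+\kappa)$ and apply (i) to $(1+\kappa)^2f(s)$, which is a quadratic in $\kappa$. As $b^2\kappa=(1+\kappa)^2s(b-s)$, we obtain $f(s)\geq Q_{00}b^{-2}s(b-s)$ for all real $s\neq b$, and by continuity for $s=b$.
\end{proof}

\section{Extensions}\label{sec:ext}

The proof of Theorem~\ref{thm:main} is now complete. The construction in Section~\ref{sec:duality} also shortens two other arguments of \cite{RKW}. The first corollary recovers \cite[Theorem~3.2]{RKW} and adds the case of equality as well as a converse.

\begin{cor}[Absorption]
There is $\mathbb P\in\mathcal P$ with $\mathbb P(\prod_t\tilde\xi_t=0)=1$ iff $T\geq\frac{\mu^2+\sigma^2}{(1-\rho)\sigma^2}+1$. In that case $\mathrm L(\gamma)=1$ for all $\gamma>0$.
\end{cor}

\begin{proof}
The condition on $T$ says that $Tm_2-m_3\geq m_2$, that is, $m_2/m_3\geq1/(T-1)$. If it holds, then for $\bm x=\bm m$ the vector $\bm u$ in \eqref{eq:twopoint} can be chosen with $u_T=0$, because the squared norm takes every value in $[1/(T-1),1]$ on this face of $\Delta_1$. A random permutation turns \eqref{eq:twopoint} into the required element of $\mathcal P$. Conversely, a vector with a zero component satisfies $\|\bm\xi\|_1^2\leq(T-1)\|\bm\xi\|_2^2$, and taking expectations gives $m_3\leq(T-1)m_2$.
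\end{proof}

\begin{cor}[Projection Property for Sums]
Every non-negative random variable $\tilde\zeta$ with mean $T\mu$ and variance $T\sigma^2(1+(T-1)\rho)$ has the distribution of $\sum_t\tilde\xi_t$ under some $\mathbb P\in\mathcal P$.
\end{cor}

\begin{proof}
Choose $\bm u\in\Delta_1$ with $\|\bm u\|_2^2=m_2/m_3$. The vector $\tilde\zeta\bm u$ has sum $\tilde\zeta$ and satisfies $\E[\bm\phi]=\bm m$. A random permutation preserves the sum and produces a distribution in $\mathcal P$.
\end{proof}

In particular, every sharp mean-variance inequality for one non-negative random variable remains sharp over $\mathcal P$ when applied to $\sum_t\tilde\xi_t$. This supplies the elementary proof of sharpness whose absence is noted in \cite[Section~1]{RKW}.

\end{document}
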